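\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand\demo{\noindent{\bf Proof. }}
\newcommand\fin{\hfill$\blacktriangleright$\medskip}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\vf{\varphi}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\MA}{MA}

\title{Uniform H\"older estimates and the optimal rate of collapse\\ for degenerate complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract :} Consider complex Monge-Amp\`ere equations with $L^p$ density in K\"ahler classes that collapse, as $t\to0$, along a fibration between compact K\"ahler manifolds. The solutions are uniformly bounded, by work of Eyssidieux-Guedj-Zeriahi and Demailly-Pali. We prove that they are uniformly H\"older continuous, whatever the singular fibres are. They converge in the sup norm at the rate $t|\log t|$ over a curve and $t|\log t|^2$ over a base of higher dimension. Both rates are optimal.

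\section{Introduction}

Let $(X,\om_X)$ and $(Y,\om_Y)$ be compact connected K\"ahler manifolds of dimensions $n>m\geq1$, and let $\pi:X\to Y$ be holomorphic and onto, with fibres $X_y$. Fix $p>1$ and a probability measure $\mu=F\om_X^n$ with $F\in L^p(X)$. Put $\om_t:=\pi^*\om_Y+t\om_X$ and $V_t:=\int_X\om_t^n$. For $t\in]0,1]$, the theorems of Yau [Y] and Ko\l odziej [K1], [K2] provide a unique continuous $\om_t$-psh function $\vf_t$ such that
$$(\om_t+dd^c\vf_t)^n=V_t\,\mu,\qquad \max_X\vf_t=0.\leqno(\star)_t$$
When the fibres are connected, the natural candidate for the limit is $\vf_0:=\psi\circ\pi$, where $\psi$ is the continuous $\om_Y$-psh solution of
$$(\om_Y+dd^c\psi)^m=\Big(\int_Y\om_Y^m\Big)\pi_*\mu,\qquad\max_Y\psi=0.\leqno(\star)_0$$

Following Ko\l odziej and Tian [KT], Eyssidieux, Guedj and Zeriahi [EGZ2] and Demailly and Pali [DP] bounded $\|\vf_t\|_{L^\infty}$ independently of $t$. This bound has since been extended and reproved in several ways ([BEGZ], [DGG], [GPT], [GL]).

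Finer information is available in two situations. In a fixed K\"ahler class the solution is H\"older continuous ([K3], [D+], and [HZ] for the optimal range of exponents), but these estimates degenerate as $t\to0$. For the smooth volume forms of Calabi-Yau geometry and for the K\"ahler-Ricci flow, the convergence is well understood away from the singular fibres ([ST], [T1], [HT]). Across singular fibres, Y.~Li [L1] bounds the fibrewise oscillation by $O(t)$ for Calabi-Yau fibrations whose fibres have at worst canonical singularities. Global uniform convergence is obtained in [csc] for the potentials of constant scalar curvature metrics near a semi-ample canonical class.

To our knowledge, neither a uniform modulus of continuity nor a global rate of convergence was known for $(\star)_t$. We obtain both, with no condition on the singularities or the dimensions of the special fibres.

\vskip.2cm
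\noindent{\bf THEOREM.} {\it Assume that the fibres of $\pi$ are connected. There are $\al>0$, depending only on $\pi,\om_X,\om_Y,p$, and $M>0$, depending also on an upper bound for $\|F\|_p$, such that for all $t\in]0,1]$:
\begin{enumerate}
\item[(i)] $|\vf_t(x)-\vf_t(x')|\leq M\,d_{\om_t}(x,x')^{\al}$ for all $x,x'\in X$. In particular $(\vf_t)$ is bounded in $C^\al(X,\om_X)$.
\item[(ii)] $\osc_{X_y}\vf_t\leq M\,t\log(e/t)$ for every $y\in Y$.
\item[(iii)] $\displaystyle \|\vf_t-\vf_0\|_{L^\infty(X)}\leq\begin{cases}M\,t\log(e/t)&\text{if }m=1,\\ M\,t\log^2(e/t)&\text{if }m\geq2.\end{cases}$
\end{enumerate}
The orders in (ii) and (iii) are optimal for all $n>m\geq1$ and all $p$, and $\al$ cannot be chosen in terms of $n$ and $p$ alone.}
\vskip.2cm

Optimality is meant in the sense of a priori estimates: the orders are attained on product fibrations, by densities that depend on $t$ and are uniformly bounded. We do not determine the best $\al$ for a given $\pi$. If the fibres are disconnected, we show that $(\vf_t)$ still converges uniformly (Proposition \ref{qual}), but we claim no rate.

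The proof first shows that $\vf_t$ lies within $O(t|\log t|)$ of some potential coming from $Y$. The main step is then a bound for $\partial_t\vf_t$. For this we cut the Green potentials of the unknown metric into $O(|\log t|)$ differences of plurisubharmonic envelopes, each of which contributes $O(|\log t|)$.

\section{Proof of the theorem}

\subsection{Preliminary remarks}

\noindent{\bf Conventions.} We set $k:=n-m$, $\ell:=\log(e/t)$ and $dd^c=i\partial\bar\partial$. Functions and forms on $Y$ are identified with their pull-backs. Large constants $A,N$ and small constants $\be>0$ depend only on $\pi,\om_X,\om_Y,p$. Constants $C$ may also depend on a bound for $\|F\|_p$. They can change from line to line. We refer to [GZ] for standard pluripotential theory.

The theorem of [EGZ2], [DP] will be used in the following form: for $p'>1$, $t\in]0,1]$ and bounded $u\in PSH(X,\om_t)$,
\begin{equation}\label{egz}
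(\om_t+dd^cu)^n=V_tF'\om_X^n,\quad\|F'\|_{p'}\leq K\quad\Longrightarrow\quad\osc_Xu\leq M(p',K).
\end{equation}

\noindent{\bf Comparison of volumes.} Write $\om_0^m\wedge\om_X^k=J_\pi\om_X^n$. Locally $J_\pi$ is comparable to a sum of squared moduli of holomorphic functions, so some negative power of it is integrable. H\"older's inequality gives, for Borel sets $E\subset Y$ and $E'\subset X$,
\begin{equation}\label{vol}
\Vol(\pi^{-1}E)\leq A\Vol(E)^\be,\qquad\mu(E')\leq C\Vol(E')^\be.
\end{equation}
Hence the density of $\pi_*\mu$ is bounded in some $L^{1+\be}(Y)$. By [K1] and [D+], $(\star)_0$ is solvable and $\|\psi\|_{C^\be(Y)}\leq C$.

\medskip
\noindent{\bf Uniform stability.} The next lemma is a form of Ko\l odziej's stability estimate, proved with an auxiliary equation as in [GLZ].

\begin{lem}\label{stab}
If $w\in PSH(X,\om_t)$, $0<\ep\leq1/C$ and $\mu(w>\vf_t)\leq\ep^{2n}$, then $w\leq\vf_t+C\ep$ on $X$.
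\end{lem}
\demo We may replace $w$ by $\max(w,\vf_t)$. Let $E=\{w>\vf_t\}$ and $2/p'=1+1/p$. By interpolation $\|{\bf 1}_EF\|_{p'}\leq C\ep^n$. Solve
$$(\om_t+dd^c\rho)^n=b\,V_t(1+\ep^{-n}{\bf 1}_EF)\,\om_X^n,$$
where $b\in[1/C,C]$ normalizes the mass. By (\ref{egz}) we can arrange $\vf_t-C\leq\rho\leq\vf_t$. Put $\la=\ep b^{-1/n}\leq1/2$ and $w'=(1-\la)w+\la\rho$. The set $E'=\{w'>\vf_t\}$ is contained in $E$, so the comparison principle gives $\mu(E')\geq\mu(E')+\ep^n\Vol(E')$. Thus $w'\leq\vf_t$ almost everywhere, hence everywhere. \fin

\noindent{\bf Identification of the limit.} Connectedness is not needed here. Let $X\to Y_1\to Y$ be the Stein factorization. The pull-back of $\om_Y$ to the normal space $Y_1$ is semi-positive and lies in a K\"ahler class [V]. By (\ref{vol}) and [EGZ1], equation $(\star)_0$ written on $Y_1$ has a unique bounded solution. Cho and Choi [CC] proved that such solutions are continuous on normal compact K\"ahler spaces. Let $\vf_0$ be its pull-back to $X$. For connected fibres $Y_1=Y$, and [V], [CC] are not used.

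\begin{prop}\label{qual}
For any surjective $\pi$, $\vf_t\to\vf_0$ uniformly on $X$ as $t\to0$.
\end{prop}
\demo Let $\MA_t(u)=V_t^{-1}(\om_t+dd^cu)^n$ and let ${\cal E}_t(u)=\int_0^1\!\int_Xu\MA_t(\si u)\,d\si$ be the Monge-Amp\`ere energy. A bounded $\om_0$-psh function $u$ descends to $Y_1$, so $(\om_0+dd^cu)^{m+1}=0$. Hence $\MA_t(u)$ converges in total variation to a multiple of $(\om_0+dd^cu)^m\wedge\om_X^k$, and ${\cal E}_t(u)$ tends to the energy ${\cal E}_0(u)$ of $u$ on $Y_1$.

Let $u$ be the $L^1$ limit of a sequence $\vf_{t_j}$, $t_j\to0$. It is bounded and $\om_0$-psh, with $\sup u=0$. Using twice the concavity of ${\cal E}_t$,
$${\cal E}_t(\vf_0)-\int\vf_0\,d\mu\leq{\cal E}_t(\vf_t)-\int\vf_t\,d\mu\leq{\cal E}_t(u)-\int\vf_t\,d\mu+\int(\vf_t-u)\MA_t(u).$$
Since $\limsup\vf_{t_j}\leq u$ everywhere, Fatou's lemma gives ${\cal E}_0(\vf_0)-\int\vf_0\,d\mu\leq{\cal E}_0(u)-\int u\,d\mu$. The maximizers of this functional are exactly the solutions of the Monge-Amp\`ere equation [BBGZ], so $u=\vf_0$.

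As $\vf_0$ is continuous, Hartogs' lemma gives $\vf_t\leq\vf_0+o(1)$ uniformly. For the reverse inequality apply Lemma \ref{stab} to $\vf_0-\ep$. \fin

\noindent{\bf Regularization.} We need an elementary version of the Demailly-Kiselman regularization used in [D+], with gluing as in [BK]. Let $(Z,\om)$ be $(X,\om_X)$ or $(Y,\om_Y)$, and let $\vartheta$ range over a fixed $C^\infty$-bounded family of closed real $(1,1)$-forms. Write $u^r(x):=\sup_{B(x,r)}u$.

\begin{lem}\label{reg}
Let $u\in PSH(Z,\vartheta)$ and $0<\de\leq c\leq1$, with $\de\leq1/A$.
\begin{enumerate}
\item[(a)] There is $U\in PSH(Z,\vartheta+Ac\,\om)$ which differs by at most $Ac$ from
$$\inf_{0<r\leq\de}\big(u^r+c\log(\de/r)\big).$$
\item[(b)] If $u$ oscillates by at most $c$ on balls of radius $\de$, there is a smooth $U\in PSH(Z,\vartheta+Ac\,\om)$ with $|U-u|\leq Ac$ and $dd^cU\leq A\de^{-2}\om$.
\item[(c)] $\|u^\de-u\|_{L^1}\leq A\de^{1/2}$.
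\end{enumerate}
\end{lem}
\demo Cover $Z$ by finitely many coordinate balls, near whose closures $\vartheta=dd^cg_j$. Choose smooth functions $-1\leq\rho_j\leq0$, equal to $-1$ near the boundary of the $j$-th ball, such that the interiors of the sets $\{\rho_j=0\}$ cover $Z$.

(a) Let $u_j^r(z)=\sup_{|z'-z|\leq r}(u+g_j)(z')-g_j(z)$. By Kiselman's minimum principle [Ki], $U_j=\inf_{0<r\leq\de}(u_j^r+c\log(\de/r))$ is $\vartheta$-psh. Since $u^{r/A}-Ar\leq u_j^r\leq u^{Ar}+Ar$, each $U_j$ is within $Ac$ of the infimum in the statement. Take $U=\max_j(U_j+3Ac\rho_j)$.

(b) Let $U_j+g_j$ be the mollification of $u+g_j$ at scale $\de/A$. Then $|U_j-u|\leq Ac$, $|\nabla U_j|\leq Ac/\de$ and $|\nabla^2U_j|\leq Ac/\de^2$. Glue in the same way, using a maximum regularized at scale $c$.

(c) We may assume that $h=u+g_j$ is negative and bounded in $L^1$. Let $h_R$ be its mean on balls of radius $R$. The sub-mean inequality gives $\sup_{|z'-z|\leq A\de}h(z')\leq h_R(z)+A\de R^{-1}|h_R(z)|$, and Jensen's formula gives $\|h_R-h\|_{L^1}\leq AR^2$. Take $R=\de^{1/2}$. \fin

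\subsection{Uniform control along the fibres}

From now on the fibres are connected. For fixed $t>0$, the map $F\mapsto\vf_t$ is continuous from $L^p$ to $C^0$ by [K2]. We therefore prove our estimates for $F$ smooth and positive. Then $\vf_t$ is smooth.

Call a tangent vector at a regular point of $\pi$ {\it horizontal} if it is $\om_X$-orthogonal to the fibre. To control such vectors we flatten the relative Nash modification, a device known from the study of Thom's condition [S].

\begin{lem}\label{hor}
There are a proper analytic subset $D\subset Y$ containing the critical values of $\pi$, and $\chi\in PSH(Y,A\om_Y)$, negative and smooth off $D$, such that $\eta:=A\om_Y+dd^c\chi$ satisfies $\om_X\leq\pi^*\eta$ on horizontal vectors above $Y\setminus D$.
\end{lem}
\demo Let $\Gamma$ be the closure, in the Grassmann bundle of $k$-planes of $TX$, of the set of tangent spaces to the regular fibres. It is a modification of $X$. By Hironaka's flattening theorem [H] and resolution of singularities, there is a projective modification $Y'\to Y$, with $Y'$ smooth, over which the strict transform of $\Gamma$ is flat. We can assume that it is an isomorphism over $Y\setminus D$, where $D$ contains the critical values, and that the preimage $D'$ of $D$ is a simple normal crossing divisor.

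Let $\Gamma'$ be the normalization of the strict transform. All fibres of $\pi':\Gamma'\to Y'$ have dimension $k$. Let $Q$ be the tautological quotient of $TX$, pulled back to $\Gamma'$, with the quotient metric. Off $D'$, $d\pi$ identifies $Q$ with $\pi'^*TY'$, and the norm of $Q$ is the length of the horizontal lift.

Take coordinates with $D'=\{y_1\cdots y_r=0\}$. Let $\xi_j$ be the section of $Q$, defined off $\pi'^{-1}(D')$, which corresponds to $y_j\partial_{y_j}$ if $j\leq r$ and to $\partial_{y_j}$ if $j>r$. By equidimensionality, each component $E$ of $\pi'^{-1}(D')$ dominates some $\{y_i=0\}$. Near a general point of $E$ there are thus coordinates with $E=\{x_i=0\}$, $y_i=x_i^a$ and $y_j=x_j$ for $j\neq i$. All our vector fields lift holomorphically there, and $y_i\partial_{y_i}$ lifts to $x_i\partial_{x_i}/a$. Projecting these lifts to $Q$, we see that the $\xi_j$ are holomorphic in codimension one. By normality they are holomorphic everywhere, and $\xi_i$ vanishes on $\{y_i\circ\pi'=0\}$ for $i\leq r$.

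By the Nullstellensatz and properness, $|\xi_i|\leq A|y_i|^\be$ locally over $Y'$. The squared length of the horizontal lift is therefore at most
$$A\sum_{j\leq r}|y_j|^{2\be-2}|dy_j|^2+A\sum_{j>r}|dy_j|^2.$$
This is dominated by $\eta=\om'+A\,dd^c\sum|s_i|^{2\be}$, where the sections $s_i$ define the components of $D'$ and $\om'$ is a sufficiently large K\"ahler form on $Y'$. As $Y'\to Y$ is a projective modification, we can take $\om'=A\om_Y+dd^c\chi_0$ off $D'$, with $\chi_0$ bounded above. The resulting potential $\chi$ of $\eta$ is bounded above, so it extends to $Y$. \fin

For $u$ continuous on $X$, put $u^+(y):=\max_{X_y}u$. The following relative Skoda inequality is where connectedness is essential. Related estimates for one-parameter degenerations appear in [DGG], [L2], [Cao].

\begin{lem}\label{skoda}
For every smooth $u\in PSH(X,\om_t)$ and every $\la>0$,
$$\Vol\{x\in X:\ u^+(\pi(x))-u(x)>\la t\}\leq Ae^{-\be\la}.$$
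\end{lem}
\demo Fix $y\notin D$ and put $d=\min(1/2,{\rm dist}(y,D))$, $Z=X_y$ and $w=(u-u^+(y))/t$. Then $w$ is $\om_X$-psh on $Z$ with maximum $0$, and $\Vol(Z)$ does not depend on $y$.

By \L ojasiewicz's inequality, $J_\pi\geq d^A$ on $Z$. The implicit function theorem then gives a radius $r=d^A$, with a larger $A$, such that near each $x\in Z$ the manifold $Z$ is a holomorphic graph of slope at most $1$ over the ball of radius $8r$ in $T_xZ$. Let $B_x$ be the geodesic ball of $Z$ with centre $x$ and radius $r$. Denote the mean on $B_x$ by $\langle\cdot\rangle_x$.

For $a\in\mathbb R$, the current $S_a=(\om_X+dd^c\max(w,a))\wedge[Z]$ is closed and positive on $X$, with mass $\Vol(Z)$. By Lelong's monotonicity theorem,
\begin{equation}\label{lelong}
\|S_a\|(B(x,\rho))\leq A\rho^{2k-2}\quad\text{for all }a,x,\rho.
\end{equation}

{\it Step 1: a local estimate.} We claim that
\begin{equation}\label{loc}
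\sup_{B_x}w\leq\langle w\rangle_x+A,\qquad\big\langle e^{\be|w-\langle w\rangle_x|}\big\rangle_x\leq A.
\end{equation}
On $Z$ we have $\int_{a-L}^{a+L}S_b\,db\geq{\bf 1}_{\{|w-a|<L\}}\,i\partial w\wedge\bar\partial w$. So the truncation of $w-a$ at the heights $\pm L$ has Dirichlet integral at most $ALr^{2k-2}$ on the graph. Take for $a$ a median of $w$ on the graph. By Poincar\'e's inequality, $\{|w-a|\geq L\}$ has relative measure at most $A/L$. Thus the mean of $|w-a|^{1/2}$ is at most $A$.

The sub-mean inequality for nonnegative subharmonic functions holds, up to a constant, with exponent $1/2$. Hence $w\leq a+A$ over the ball of radius $4r$. After rescaling the ball, the functions $w-a$ therefore lie in a compact family of quasi-psh functions, and Skoda's uniform integrability theorem gives (\ref{loc}).

{\it Step 2: tent functions.} Let
$$f=(L-|w-a|)_+=\max(w,a-L)+\max(w,a+L)-2\max(w,a).$$
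Then $dd^cf\wedge[Z]=S_{a-L}+S_{a+L}-2S_a$, whose mass obeys (\ref{lelong}) independently of $L$. In a chart of fixed size centred at $x$, give $Z$ the metric induced by the flat one, and let $I(\rho)=\int_{Z\cap\{|z|<\rho\}}f$. Since $\Delta_Z|z|^2=4k$, $|\nabla_Z|z||\leq1$ and $f\geq0$, Green's formula gives, for almost every $\rho$,
$$2\rho I'(\rho)-4kI(\rho)\geq\int_{Z\cap\{|z|<\rho\}}(\rho^2-|z|^2)\,\Delta_Zf\geq-A\rho^{2k}.$$
So $(\rho^{-2k}I)'\geq-A/\rho$. Integrating from $2r$ to a fixed radius,
\begin{equation}\label{tent}
\langle f\rangle_x\leq A\int_Zf\,\om_X^k+A\log(1/r).
\end{equation}

{\it Step 3: conclusion.} As $Z$ is connected, the values $\langle w\rangle_x$ fill an interval. Cut it into $N$ intervals $[a-L,a+L]$ of equal length. The corresponding tents are positive on disjoint sets, so one of them has $\int_Zf\,\om_X^k\leq L\Vol(Z)/N$. Choose $x$ with $\langle w\rangle_x=a$. Then $\langle f\rangle_x\geq L-A$ by (\ref{loc}), and (\ref{tent}) yields
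$$L\leq A+AL/N+A\log(1/r).$$
For a fixed large $N$ this gives $L\leq A\log(1/d)$. Since $\max w=0$, we deduce from (\ref{loc}) that $\langle w\rangle_x\geq-A\log(1/d)$ for all $x$, and then that $\int_Ze^{-\be w}\om_X^k\leq d^{-A}$.

By Fubini's theorem and the lower bound on $J_\pi$, the part of our set lying above $\{d\geq\ep\}$ has volume at most $\ep^{-A}e^{-\be\la}$. The rest has volume at most $A\ep^\be$ by (\ref{vol}). Take for $\ep$ a small power of $e^{-\la}$. \fin

Assertion (ii) is contained in the next statement.

\begin{prop}\label{base}
There are $W,v\in PSH(Y,\om_Y)$, with $v$ smooth, such that on $X$
$$|\vf_t-W|\leq At\ell+Ct,\qquad|\vf_t-v|\leq Ct\ell,\qquad dd^cv\leq t^{-C}\om_Y.$$
\end{prop}
\demo For $t\geq1/C$ take $W=v=0$. We now assume that $t$ is small.

Let $y\notin D$. Through a maximum point of $\vf_t$ on $X_y$, choose a local holomorphic section $\si$ of $\pi$ whose tangent space at that point is horizontal. Then $\vf_t\circ\si$ touches $\vf_t^+$ from below at $y$, and $dd^c(\vf_t\circ\si)\geq-\om_Y-t\eta$ at $y$ by Lemma \ref{hor}. So the continuous function $\vf_t^+$ is $(\om_Y+t\eta)$-psh on $Y\setminus D$. Hence $u:=\vf_t^++t\chi\leq0$ extends to a $(1+At)\om_Y$-psh function on $Y$.

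We have $\vf_t\leq u-t\chi$ almost everywhere on $X$. As $\chi\circ\pi$ is quasi-psh, its mean on a ball of radius $r$ is $O(\log(1/r))$, uniformly in the centre. The sub-mean inequality for $\vf_t$ thus gives a constant $K\geq1$, independent of $F$, such that
$$\vf_t(x)\leq u^r(\pi(x))+Kt\log(1/r)\qquad(x\in X,\ 0<r\leq t).$$
Apply Lemma \ref{reg}(a) to $u$ with $c=2Kt$ and $\de=t^N$. We obtain a $(1+At)\om_Y$-psh function $U\leq u^\de+At$. For $r\leq\de$,
\begin{equation}\label{low}
u^r+c\log(\de/r)\geq\vf_t+Kt\log(1/r)-2KNt\ell.
\end{equation}
In particular $\vf_t-(2KN+A)t\ell\leq U\leq At$. The $\om_Y$-psh function $W=U/(1+At)$ therefore satisfies $|W-U|\leq Ct$.

By Lemma \ref{reg}(c), $u^\de\leq u+t$ outside a subset of $Y$ of volume $At^{N/2-1}$. By Lemma \ref{skoda}, $u\leq\vf_t+Nt\ell$ outside a subset of $X$ of volume $At^{\be N}$. If $N$ is large enough, (\ref{vol}) gives $\mu(W>\vf_t+Nt\ell+Ct)\leq t^{2n}$. Lemma \ref{stab} now yields the upper bound for $W$.

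Since $U\leq\vf_t+Ct\ell$, (\ref{low}) shows that radii smaller than some $r_0=t^C$ play no role in the infimum of Lemma \ref{reg}(a). Thus $u^{r_0}\leq U+At$. For $y'\in B(y,r_0/2)$ we get
$$U(y')\leq u^{r_0/2}(y')+Ct\ell\leq u^{r_0}(y)+Ct\ell\leq U(y)+Ct\ell.$$
To obtain $v$, apply Lemma \ref{reg}(b) to $U$ with $\de=r_0/4$ and $c=Ct\ell$, and divide the result by $1+Ct\ell$. \fin

\subsection{Uniform control of the derivative}

Fix $t\leq1/C$ and consider the K\"ahler forms
$$\Om:=\om_t+dd^c\vf_t,\qquad\Theta:=\om_t+dd^cv=\Om+dd^c\theta.$$
By Proposition \ref{base} we can assume $-s\leq\theta\leq0$ with $s=Ct\ell$, and $t\om_X\leq\Theta\leq t^{-C}\om_X$. Write $\Delta=\tr_\Om dd^c$.

Let $S$ range over the products of $n-1$ forms taken among $\Om$, $\Theta$ and $t\om_X$. For differences $g,h$ of bounded quasi-psh functions, set
$$\|g\|_*:=\max_S\frac1{V_t}\int_X|dd^cg\wedge S|,$$
so that integration by parts gives
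\begin{equation}\label{ibp}
\Big|\frac1{V_t}\int_Xg\,dd^ch\wedge S\Big|\leq\|h\|_{L^\infty}\|g\|_*.
\end{equation}

The next lemma is the key point. It controls the complex Hessian of a Green potential of $\Om$ with respect to $\Theta$, although these metrics need not be uniformly equivalent. Green potentials are compared with Monge-Amp\`ere potentials in [GPS] and [GT], and envelopes are used for a priori estimates in [GL]. The use of contact sets is inspired by the $W^{2,\ep}$ estimates of the real theory [CaCa].

\begin{lem}\label{green}
Let $f$ be smooth, with $0\leq f\leq t^{-2n}$ and $\int f\,d\mu=1$. Let $G$ solve $\Delta G=1-f$, $\min G=0$. Then $G\leq Ct^{-2n}$ and $\int G\,d\mu\leq C\ell$. Moreover there is a difference $G'$ of continuous quasi-psh functions such that
$$0\leq G'\leq G,\qquad\|G'\|_*\leq C\ell,\qquad\int_X(G-G')\,d\mu\leq Cs\ell.$$
\end{lem}
\demo {\it Step 1: envelopes.} For $\la\geq1$ let $g_\la$ be the largest $\la\Om$-psh function below $G$. It is nonnegative and increases with $\la$. Put
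$$\Om_\la=\Om+\la^{-1}dd^cg_\la,\qquad\Xi_\la=\Om+\Om_\la,\qquad E_\la=\{g_\la<G\}.$$
The envelope of a smooth function in a K\"ahler class is $C^{1,1}$ ([T2], [CZ]). The measure $\Om_\la^n$ vanishes on $E_\la$, and $dd^cg_\la=dd^cG$ almost everywhere on $X\setminus E_\la$. There $\tr_\Om\Om_\la\leq n+1/\la$, so the arithmetic-geometric mean inequality gives
$$\Om_\la^n\leq\Big(1+\frac1{n\la}\Big)^n\Om^n.$$
By (\ref{egz}), applied to $\vf_t+g_\la/\la$, and since $\min g_\la=0$, we get $g_\la\leq C\la$. By Minkowski's determinant inequality we also get
$$\Xi_\la^n\geq\Big(2-\frac1{n\la}\Big)^n\Om_\la^n\geq2^n\Big(1-\frac1{2\la}\Big)\Om_\la^n.$$
Now $\Xi_\la^n$ has total mass $2^nV_t$, while $\Om_\la^n$ has mass $V_t$ on $X\setminus E_\la$. Therefore
\begin{equation}\label{contact}
\mu(E_\la)\leq\frac1{V_t}\int_{E_\la}\Xi_\la^n\leq\frac{2^{n-1}}\la.
\end{equation}
In particular $\mu(G>C)\leq1/4$. So far we have used only $\Delta G\leq1$ and $\min G=0$, so the same holds for $t^{2n}(\max G-G)$. At some point both functions are at most $C$, whence $\max G\leq Ct^{-2n}$.

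{\it Step 2: one dyadic piece.} Let $u_\la=(g_{2\la}-g_\la)/\la$. Then $0\leq u_\la\leq C$, $u_\la$ vanishes off $E_\la$, and $\Xi_\la+dd^cu_\la=2\Om_{2\la}\geq0$. The function $\xi=(u_\la+\theta)/3$ satisfies
$$\Xi_\la+dd^c\xi\geq\tfrac13(\Xi_\la+\Theta),\qquad\{u_\la>s\}\subset\{\xi>0\}\subset E_\la.$$
The comparison principle for the $2\Om$-psh functions $g_\la/\la$ and $g_\la/\la+\xi$ gives
$$\int_{\{u_\la>s\}}(\Xi_\la+\Theta)^n\leq3^n\int_{\{\xi>0\}}\Xi_\la^n\leq\frac{6^nV_t}\la.$$
Approximating the positive part by smooth convex functions, we have $dd^c(u_\la-s)_+\geq-{\bf 1}_{\{u_\la>s\}}\Xi_\la$. Moreover $\Xi_\la\wedge S\leq(\Xi_\la+\Theta)^n$. The measure $dd^c(u_\la-s)_+\wedge S$ has total mass zero, so its total variation is twice the mass of its negative part. Hence
$$\|\la(u_\la-s)_+\|_*\leq2\cdot6^n.$$
In the same way $dd^cg_1\geq-\Om$ gives $\|g_1\|_*\leq2$.

{\it Step 3: summation.} Let $\Lambda$ be the smallest power of $2$ above $t^{-2n-1}$. Let $\la$ run through $1,2,4,\dots,\Lambda/2$, which makes $O(\ell)$ values. We have
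$$G=g_1+\sum_\la\la u_\la+(G-g_\Lambda),\qquad\text{and we set}\quad G':=g_1+\sum_\la\la(u_\la-s)_+.$$
Step 2 bounds $\|G'\|_*$. By (\ref{contact}),
$$\int\la u_\la\,d\mu\leq C,\qquad\int\la\min(u_\la,s)\,d\mu\leq Cs,\qquad\int(G-g_\Lambda)\,d\mu\leq Ct.$$
The two integral estimates follow. \fin

Set $\tilde\vf_t=\vf_t-\int\vf_t\,d\mu$. By the implicit function theorem it is smooth in $t>0$.

\begin{prop}\label{der}
If $t\leq1/C$, $0\leq f\leq t^{-2n}$ and $\int f\,d\mu=1$, then
$$\Big|\int_X(\partial_t\tilde\vf_t)\,f\,d\mu\Big|\leq C\ell^2.$$
\end{prop}
\demo By approximation we may take $f$ smooth. Let $G,G'$ be given by Lemma \ref{green}. Differentiating $(\star)_t$ gives $\Delta\partial_t\tilde\vf_t=V_t'/V_t-\tr_\Om\om_X$, and $tV_t'/V_t=k+O(t)$. Therefore
$$t\int(\partial_t\tilde\vf_t)f\,d\mu=-t\int G\,\Delta\partial_t\tilde\vf_t\,d\mu={\cal L}(G)+O(t\ell),$$
where
$${\cal L}(g):=\frac1{V_t}\int_Xg\,\big(nt\,\om_X\wedge\Om^{n-1}-k\,\Om^n\big).$$
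We must show that ${\cal L}(G)=O(t\ell^2)$.

Let $G''=G-G'\geq0$. Since $t\om_X\leq\Om+dd^c\theta$ and $\int|\Delta G|\,d\mu\leq2$,
$$|{\cal L}(G'')|\leq2n\int G''d\mu+\frac n{V_t}\int\theta\,dd^cG''\wedge\Om^{n-1}\leq Cs\ell+s\,(2+n\|G'\|_*)\leq Ct\ell^2.$$
In integrals against $G'$, (\ref{ibp}) allows us to replace $\Om$ by $\Theta$, one factor at a time, at the cost $O(s\ell)$. With $q:=\tr_\Theta(t\om_X)-k$, this gives
$${\cal L}(G')=\frac1{V_t}\int G'q\,\Theta^n+O(t\ell^2),\qquad\frac1{V_t}\int G'\,\Theta^n\leq C\ell.$$
The form $\Theta-t\om_X$ is semi-positive and comes from $Y$. So the vertical and horizontal spaces are also $\Theta$-orthogonal, and the vertical one contributes exactly $k$ to the trace. By Lemma \ref{hor},
$$0\leq q\leq\min(m,\ t\tr_\Theta\eta)\quad\text{above }Y\setminus D.$$

The set $\{\chi\leq-L\}\subset X$ has volume at most $Ae^{-\be L}$, and $V_t^{-1}G'q\,\Theta^n\leq t^{-C}\om_X^n$. For a suitable $L=C\ell$, this set contributes at most $t$ to the integral. Let $\chi_L=\max(\chi,-L)$. The positive current $A\om_Y+dd^c\chi_L$ equals $\eta$ on $\{\chi>-L\}\setminus D$, and it is dominated by $A\Theta+dd^c(\chi_L-Av)$. Using (\ref{ibp}) again,
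$$\frac1{V_t}\int_{\{\chi>-L\}}G'q\,\Theta^n\leq\frac{nt}{V_t}\int G'\big(A\Theta+dd^c(\chi_L-Av)\big)\wedge\Theta^{n-1}\leq Ct(\ell+L\ell)\leq Ct\ell^2.$$
\fin

\subsection{Uniform rate of convergence}

We prove (iii). By (\ref{egz}) we may assume $t\leq1/C$.

\medskip
\noindent{\bf Arbitrary base.} Let $0<\tau<t$. A probability density $f\leq t^{-2n}$ is admissible in Proposition \ref{der} for every parameter in $[\tau,t]$. Integrating over this interval,
$$\Big|\int_X(\tilde\vf_t-\tilde\vf_\tau)f\,d\mu\Big|\leq C_1t\ell^2.$$
Testing with $f={\bf 1}_E/\mu(E)$, we see that each of the two sets $E=\{\pm(\tilde\vf_t-\tilde\vf_\tau)>C_1t\ell^2\}$ has $\mu(E)\leq t^{2n}$.

The function $\tilde\vf_\tau$ is $\om_t$-psh, so Lemma \ref{stab} gives $\tilde\vf_\tau\leq\tilde\vf_t+Ct\ell^2$. By Proposition \ref{base}, $\tilde\vf_t$ is within $Ct\ell$ of an $\om_0$-psh function, which is in particular $\om_\tau$-psh. Lemma \ref{stab}, applied at the parameter $\tau$ with $\ep=t$, gives $\tilde\vf_t\leq\tilde\vf_\tau+Ct\ell^2$. Since $\max\vf_t=\max\vf_\tau=0$, it follows that
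$$\|\vf_t-\vf_\tau\|_{L^\infty}\leq Ct\ell^2.$$
For fixed $t$ and $\tau$ this inequality extends to all $F\in L^p$. We then let $\tau\to0$ and use Proposition \ref{qual}.

\medskip
\noindent{\bf The case of a curve.} Let $m=1$ and $b=n\int_{X_y}\om_X^{n-1}$ for $y\notin D$. We have
$$\Theta^n-\Om^n=dd^c\Big(\theta\sum_{j=0}^{n-1}\Theta^j\wedge\Om^{n-1-j}\Big),\qquad\Theta^n=nt^{n-1}(\om_Y+dd^cv)\wedge\om_X^{n-1}+t^n\om_X^n.$$
The sum is a positive form of mass $bt^{n-1}$ on each regular fibre. Push forward to $Y$ and divide by $bt^{n-1}$. We obtain a function $\bar\theta$ with $|\bar\theta|\leq s$ such that, as distributions,
$$dd^c(v-\psi-\bar\theta)=\frac tb\,\pi_*\big(\Vol(X)\,\mu-\om_X^n\big).$$
The right-hand side has norm at most $Ct$ in $L^{1+\be}(Y)$, so its potential on the curve $Y$ oscillates by at most $Ct$. Hence $\osc(\vf_t-\vf_0)\leq Ct\ell$, and both functions have maximum $0$. Here $(\star)_0$ is linear, so $\psi$ also depends continuously on $F$, and the estimate extends to all $F\in L^p$.

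\subsection{Uniform H\"older continuity}

We prove (i). At small scales we follow the scheme of [D+], but we compensate the loss of positivity with the function $W$ of Proposition \ref{base}.

Let $0<c\leq\min(t,1/C)$ and $\de=c^N$. Lemma \ref{reg}(a), applied to $\vf_t$, gives $U\in PSH(X,\om_t+A_0c\,\om_X)$. With $\la=A_0c/(t+A_0c)$, the function $w=(1-\la)U+\la W$ is $\om_t$-psh, and
$$\big|(w-\vf_t)-(1-\la)(U-\vf_t)\big|=\la|W-\vf_t|\leq Ac\ell+Cc.$$
By Lemma \ref{reg}(c) and (\ref{vol}), for $N$ large we have $U\leq\vf_t+Ac$ outside a set of $\mu$-measure $c^{2n}$. Apply Lemma \ref{stab} to $w-Ac\ell-Cc$. Since $1-\la\geq1/(1+A_0)$, we get on all of $X$
$$U\leq\vf_t+Ac\ell+Cc\leq\vf_t+Ac\log(1/c).$$
As $\vf_t^r\geq\vf_t$, radii $r<c^{A_1}$ play no role in the infimum of Lemma \ref{reg}(a), for some $A_1\geq1$. Thus $\vf_t^r\leq\vf_t+Ac\log(1/c)$ for $r=c^{A_1}$. Together with (\ref{egz}), this shows that
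\begin{equation}\label{small}
|\vf_t(x)-\vf_t(x')|\leq C\,d_{\om_X}(x,x')^{1/(2A_1)}\quad\text{if }d_{\om_X}(x,x')\leq t^{A_1}.
\end{equation}

Now let $d=d_{\om_t}(x,x')$. If $d\leq t^{2A_1}$, then $d_{\om_X}(x,x')\leq d/\sqrt t\leq\sqrt d\leq t^{A_1}$, and (\ref{small}) applies. If $d>t^{2A_1}$, we use (iii), the H\"older continuity of $\psi$, and $d_{\om_Y}(\pi(x),\pi(x'))\leq d$:
$$|\vf_t(x)-\vf_t(x')|\leq Cd^\be+Ct\ell^2\leq Cd^\be+Cd^{1/(4A_1)}.$$
This proves (i) with $\al=\min(\be,1/(4A_1))$.

\subsection{Optimality}

\noindent{\bf The first logarithm.} Let $Y$ be arbitrary, and let $(Z,\om_Z)$ be compact K\"ahler of dimension $k-1$. Take $X=Y\times\mathbb P^1\times Z$ and $\om_X=\om_Y+\om_{FS}+\om_Z$, where $\om_{FS}=dd^c\log(1+|\zeta|^2)$. For small $t$ put
$$\vartheta=(1+t)\om_Y,\qquad\la=\sqrt t,\qquad h=(t\ell/\la)^{1/2}.$$

Choose coordinates $y$ in which $\om_Y$ has a potential $g=|y|^2+O(|y|^3)$, and write $r=|y|$. Replace $(1+t)g$ by its regularized maximum with $\ep_0+\la r^2$, for a fixed small $\ep_0>0$. This produces a smooth $u\in PSH(Y,\vartheta)$, bounded in $C^2$ independently of $t$, with $\vartheta+dd^cu=\la\,dd^cr^2$ on a fixed ball $\{r<2r_0\}$.

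Let $0\leq\kappa\leq1$ be supported in $[h,r_0]$ and equal to $1$ on $[2h,r_0/2]$, with $\kappa^{(j)}=O(h^{-j})$. Set
$$w=\ep\,t\ell\,\kappa(r)\cos(r/h),\qquad\vartheta_\si=\vartheta+dd^c(u+\si w)\quad(|\si|\leq1).$$
We have $|w'|/r+|w''|\leq A\ep\la$. So for a fixed small $\ep\leq1/4$, the form $\vartheta_\si$ lies between $\frac12\la\,dd^cr^2$ and $2\la\,dd^cr^2$ on the ball. Define
$$\phi=u+t\log\frac{e^{-w/t}+|\zeta|^2e^{w/t}}{1+|\zeta|^2}.$$
With $\xi=\log|\zeta|^2+2w/t$ and $\si=\tanh(\xi/2)$, we compute
$$\om_t+dd^c\phi=\vartheta_\si+t\,\frac{e^\xi}{(1+e^\xi)^2}\,i\partial\xi\wedge\bar\partial\xi+t\om_Z\geq0.$$
Hence $\mu:=V_t^{-1}(\om_t+dd^c\phi)^n$ is a bounded constant times
$$\vartheta_\si^m\wedge\frac{e^{2w/t}\,i\,d\zeta\wedge d\bar\zeta}{(1+e^{2w/t}|\zeta|^2)^2}\wedge\om_Z^{k-1}.$$
On the support of $w$, the first factor is $O(\la^m)=O(\sqrt t)$ and the second is at most $(e/t)^{2\ep}\om_{FS}$. So the density of $\mu$ is bounded independently of $t$.

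For this measure, $\vf_t-\phi$ is constant. Thus $\osc_{X_y}\vf_t=2|w(y)|$, which reaches $2\ep t\ell$. This shows that (ii) is optimal, and also (iii) when $m=1$.

\medskip
\noindent{\bf The second logarithm.} Let $m\geq2$ in the same example. For the middle factor above, $\si$ is uniformly distributed in $[-1,1]$ on each $\mathbb P^1$. So $(\star)_0$ reads
$$\big(\vartheta+dd^c(1+t)\psi\big)^m=\frac12\int_{-1}^1\vartheta_\si^m\,d\si.$$
A smooth radial function $\Psi$ is psh when $r\Psi'$ increases, and its Monge-Amp\`ere mass on the ball of radius $r$ is a constant times $(r\Psi')^m$. It follows that $(1+t)\psi=u+\gamma(r)$, where $\gamma$ is constant outside $\{r\leq r_0\}$ and
$$2\la r+\gamma'=\Big(\frac12\int_{-1}^1(2\la r+\si w')^m\,d\si\Big)^{1/m}.$$
Since $\frac12\int_{-1}^1(1+\si z)^md\si\geq1+z^2/3$, we have $\gamma'\geq\be\,w'^2/(\la r)$. As $\log(1/h)\sim\ell/4$,
$$\osc\gamma\geq\be\,t\ell\int_{2h}^{r_0/2}\sin^2(r/h)\,\frac{dr}r\geq\be\,t\ell^2.$$
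Finally $|\phi-u|\leq t\ell$ and $t\psi=O(t)$. Therefore $\|\vf_t-\vf_0\|_{L^\infty}\geq\be\,t\ell^2$ for all small $t$.

\medskip
\noindent{\bf The H\"older exponent.} Fix $a\geq2$. Blow up a point on a fibre of $\mathbb P^1\times\mathbb P^1\to\mathbb P^1$. Then blow up, $a-1$ times, the point where the last exceptional curve meets the strict transform of that fibre. The resulting fibre, above $y=0$ say, has a reduced component and a component of multiplicity $a$.

Take $F$ constant. The multiple component gives $\pi_*\mu(|y|<r)\geq\be r^{2/a}$. By Jensen's formula, $\max_{|y|=r}\psi-\psi(0)\geq\be r^{2/a}$ for small $r$. At a general point of the reduced component, $y$ is a coordinate on $X$, so $\vf_0\notin C^\al(X)$ for $\al>2/a$. Since $\vf_t\to\vf_0$, (i) forces $\al\leq2/a$. This completes the proof of the theorem. \fin

\end{document}
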